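\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\SIZE}{\mathsf{SIZE}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ioPpoly}{\mathsf{io}\text{-}\mathsf{P}/\mathsf{poly}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Tot}{\mathrm{Tot}}
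\newcommand{\UB}{\mathrm{UB}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\mem}{\mathrm{mem}}
\let\phi\varphi

\begin{document}

\title{On the consistency of lower bounds for deterministic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superpolynomial circuit lower bounds for $\NEXP$ and for $\EXP$ are known to be consistent with bounded arithmetic, but in the known proofs the hard predicate violates induction or the computations defining it need not exist. We show that neither defect is necessary. For any superpolynomial time bound there is a deterministic machine running within that bound, and a model of $S^1_2(\alpha)$ and of all true universal sentences, in which the machine has a unique computation on every input, its language can be used in induction, and this language has no polynomial-size circuits at any large length. For $\E$ we also obtain an exponential lower bound, in a theory with $\NP$ induction of subexponential length.
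\end{abstract}

\maketitle

\section{Introduction}

The theories $S^1_2 \subseteq T^1_2 \subseteq \dots \subseteq T_2$ of bounded arithmetic~\cite{buss} formalize reasoning with concepts of low computational complexity, and the weakest of them already proves results as deep as the PCP theorem~\cite{pich}. For this reason Kraj\'{\i}\v{c}ek has proposed, as a step towards the open conjectures of complexity theory, showing that they hold in models of such theories~\cite{kra95}. How much we learn from such a model depends on why the conjecture holds in it.

For circuit lower bounds of fixed polynomial size there is a series of unconditional results of this kind~\cite{ko,bm,bko,ckko,jt}. For superpolynomial size, two arguments are known. Atserias, Buss and M\"uller~\cite{abm} showed that $V^0_2$, a two-sorted conservative extension of~$T_2$, is consistent with $\NEXP \not\subseteq \P/\poly$. Thapen~\cite{thapen} extended their argument to $\NEXP \not\subseteq \EXP/\poly$ and to a theory containing all true $\Pi_1$ sentences about numbers. More recently Atserias and M\"uller reached deterministic time, for a weaker theory:

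\begin{thm}[\cite{am}] \label{the:am}
$S^1_2 \nvdash \EXP \subseteq \P/\poly$.
\end{thm}

In both arguments the lower bound holds because something has gone wrong with the language. The hard predicate in~\cite{abm,thapen} says that the pigeonhole principle fails at~$x$. It is empty in the real world, and it has no circuits in the model because circuits obey induction and it does not. Thapen points out that this may tell us more about the limitations of $V^0_2$ than about the conjecture. The proof of Theorem~\ref{the:am} takes a model in which a G\"odel-style consistency statement is false. That statement follows from the existence of a certain exponential-time computation. So the computation is missing from the model, and hence no circuit describes it.

One would prefer a model in which a machine runs to completion on every input, and accepts a language that obeys the same axioms as any other set, and in which this language is nevertheless hard. We construct one.

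\begin{thm} \label{the:main}
For every superpolynomial time bound $t$ there is a deterministic Turing machine~$A$, running in time~$t$, such that
\[
S^1_2(\alpha) + \forall\PV(\NN) + \Tot_A \ \nvdash \ L(A) \in \ioPpoly .
\]
\end{thm}

The axioms are given precisely in Definition~\ref{def:theories}. The theory $\forall\PV(\NN)$ consists of all true universal sentences about polynomial-time oracle machines. It includes the consistency of every consistent polynomial-time axiomatized theory, so the method of~\cite{am} does not apply to it. The axiom $\Tot_A$ says that $A$ has exactly one computation on each input and that its language, up to any bound, is a set. The prefix $\mathsf{io}$ means that we only ask for circuits at unboundedly many lengths. The bound $t$ can be, for example, $m^{\log^* m}$. It cannot be a polynomial, since $S^1_2$ proves $\P \subseteq \P/\poly$.

Looking only at the number sort, we get a direct strengthening of Theorem~\ref{the:am}. As in~\cite{am}, the upper bound here says that circuits describe whole computations.

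\begin{cor} \label{cor:number}
For every superpolynomial time bound $t$, the theory $S^1_2$ together with all true universal $\PV$ sentences does not prove $\DTIME(t) \subseteq \ioPpoly$.
\end{cor}

For time $2^m$ we can strengthen both the theory and the lower bound. Let $T_\ell$ be the theory which adds to $S^1_2(\alpha) + \forall\PV(\NN)$ induction for $\NP$ properties up to~$\ell(x)$, and the existence of oracle computations of length~$\ell(x)$. If $\ell(x)$ were~$x$, this would contain $T^1_2(\alpha)$.

\begin{thm} \label{the:exp}
There is a deterministic Turing machine $A$, running in time $2^m$, such that for every polynomial-time function $\ell$ with $|x| \le \ell(x) \le 2^{|x|^{o(1)}}$, the theory $T_\ell + \Tot_A$ proves neither $L(A) \in \ioPpoly$ nor $L(A) \in \SIZE(2^{m/400})$.
\end{thm}

Our machine runs all short programs over and over. Each program may read the record of everything run before it, and may claim an input that has not been claimed yet and choose the answer on that input. This makes it easy to diagonalize against any circuit that a program outputs. Fixing a language lazily in this way is an idea used by Klivans, Kothari and Oliveira to construct hard functions from exact learning algorithms~\cite{kko}. The model consists of outputs produced before some cut.

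The difficulty is with induction. Satisfying $S^1_2$ amounts to surviving polynomially many rounds of a Student--Teacher game~\cite{kra92,pud92}, and a simulation in the style of~\cite{sw,ko} loses a polynomial in each round. Our programs read the past instead of recomputing it, so the costs of the rounds add. This leaves room to choose the cut generically, in the spirit of~\cite{kp,riis}. The same record that the programs read then serves as the computation of~$A$ in the model.

We have not shown that $S^1_2$ is consistent with $\NP \not\subseteq \P/\poly$ or with $\PSPACE \not\subseteq \P/\poly$, the main questions in~\cite{ck,am}. Our theories also have less induction than $V^0_2$, so our results are incomparable with those of~\cite{abm,thapen}. At the end of the paper we give two reasons why they will be hard to improve. Putting the real computations of one more machine into the model would prove $\EXP \not\subseteq \P/\poly$, and with full $T^1_2$ induction the results fail relative to an oracle.

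The proofs use only basic facts about bounded arithmetic and nonstandard models, for which see~\cite{kra95}. We now fix notation.

\medskip

The language $\PV(\alpha)$ has variables $x,y,\dots$ for numbers, which we also treat as binary strings, and variables $X,Y,\dots$ for finite sets. It has the relation $x \in X$ and a function symbol for each polynomial-time oracle machine, with set variables as the oracles. We write $X(i)$ for the bit saying whether $i \in X$, write $|x|$ for the length of~$x$, and write $m \in \Log$ if $m$ is the length of some number. A $\Sigma^b_1(\alpha)$ formula has the form $\exists w {\le} b \, \theta$ with $\theta$ open. The theory $S^1_2(\alpha)$ consists of the universal axioms defining the function symbols, bounded comprehension for open formulas, and $\Sigma^b_1(\alpha)$ induction up to~$|x|$. Allowing sharply bounded quantifiers in these formulas would give the same theory, by the usual proof of replacement.

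A \emph{time bound} is a nondecreasing function $t(m) \le 2^m$ computable in time polynomial in~$m$. It is \emph{superpolynomial} if it eventually exceeds each polynomial. A machine runs in time $t$ if it does so on all sufficiently long inputs.

Let $A$ be a deterministic multitape machine with an explicit bound $t_A(z)$ on its running time. The formula $\comp_A(z,Y)$ says that $Y$ is a halting computation of $A$ on~$z$. That is, $Y$ has entries giving the state and head positions at each time $u \le t_A(z)$, and the symbol in each cell $c \le t_A(z)$ of each tape at time~$u$. The entries at time $0$ describe the initial configuration, later entries follow by the transition rules, halting configurations are repeated, and the last state is halting. This formula consists of bounded universal quantifiers in front of an open formula. Two computations \emph{agree} if they have the same entries. We write $\acc_A(z)$ for $\exists Y (\comp_A(z,Y) \wedge \text{``$Y$ accepts''})$.

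\begin{defi} \label{def:theories}
The theory $\forall\PV(\NN)$ consists of all sentences $\forall \vec X \, \forall \vec x \, \theta$, with $\theta$ open, that are true in the standard model.

For a polynomial-time function $\ell(x) \ge |x|$, the theory $T_\ell$ consists of $S^1_2(\alpha) + \forall\PV(\NN)$, the scheme of $\Sigma^b_1(\alpha)$ induction up to $\ell(x)$, and axioms saying that for every oracle machine, oracle $X$ and input $y$ there is a set coding the first $\ell(x)$ steps of the computation, with queries cut off at length~$|x|$.

The axiom $\Tot_A$ is the conjunction of
\begin{align*}
& \forall z \, \exists Y \, \comp_A(z,Y), \\
& \forall z \, \forall Y, Y' \, [\, \comp_A(z,Y) \wedge \comp_A(z,Y') \rightarrow \text{``$Y$ and $Y'$ agree''} \,], \\
& \forall b \, \exists X \, \forall z {<} b \, [\, z \in X \leftrightarrow \acc_A(z) \,].
\end{align*}
\end{defi}

Fix a countable nonstandard elementary extension $\NN^*$ of the standard two-sorted model. A \emph{submodel} is a pair $(M,\XX)$, made up of numbers and sets of~$\NN^*$, such that $M$ is closed under all $\PV(\alpha)$ functions with oracles from~$\XX$, and $\XX$ contains the set $\{x<b : \theta(x)\}$ of $\NN^*$ whenever $b \in M$ and $\theta$ is open with parameters from~$(M,\XX)$.

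Open formulas have the same truth value in a submodel as in~$\NN^*$. So every submodel satisfies $\forall\PV(\NN)$ and open comprehension. It also satisfies open induction, by binary search. Finally, if $X,X' \in \XX$, $a \in M$ and $f^X(a) \neq f^{X'}(a)$, then the first query on which the two computations get different answers is in~$M$, since a $\PV(\alpha)$ function finds it.\footnote{We do not include equality on sets in the language. This last observation shows that we could identify sets having the same elements in $M$, and so satisfy extensionality. Every set in our model will also be bounded by an element of~$M$, as is required in~\cite{abm,am}.}

\section{The machine}

It is easiest to describe our machine as a process with random access to its own past. We first check that such a process can be turned into a Turing machine in a way that submodels can recognize.

A \emph{recurrence} consists of a polynomial-time function $N(z)$ and a polynomial-time oracle function $F^X(z,i)$, for $i \le N(z)$. The value of $F$ is either a bit or one of the two \emph{verdicts}, accept and reject. We require, for every~$X$, that $F^X(z,i)$ only queries positions below~$i$ and that $F^X(z,N(z))$ is a verdict. A \emph{solution} on input $z$ is a pair $(X,h)$ with $h \le N(z)$ such that $X(i) = F^X(z,i)$ for all $i<h$ and $F^X(z,h)$ is a verdict. In the standard model there is exactly one solution, if we ignore the bits of $X$ from $h$ onwards.

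\begin{lem} \label{lem:machine}
For every recurrence there is a deterministic Turing machine $A$, running in time $(N(z)+1)^2 \cdot \poly(|z|)$, and a polynomial-time predicate $\Enc^X(z,h,\cdot)$, which only queries $X$ below~$h$, with the following properties.
\begin{enumerate}
\item In the standard model, if $(X,h)$ is the solution on $z$, then $\Enc^X(z,h,\cdot)$ is the computation of $A$ on~$z$ and has the same verdict.
\item In any submodel, if $\comp_A(z,Y)$ holds, then there is a solution $(X,h)$ on $z$, in the sense of the submodel, such that $Y$ agrees with $\Enc^X(z,h,\cdot)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $N$ for $N(z)$. We may assume that $F$ makes at most $q = \poly(|z|)$ queries and never repeats one. The machine has one tape, the \emph{store}, whose cell $i$ will receive the bit~$X(i)$. After some initialization it works in \emph{cycles}. The initialization and each cycle are clocked to take exactly $\kappa = \poly(|z|)$ steps, and use only the first $\kappa$ cells of the other tapes. At the start of cycle $v$ the machine is in \emph{standard form}: it is in a fixed state, and the other tapes hold just $z$, $v$ and a $q$-bit \emph{memory}~$w$, with their heads at the left end. During the cycle it reads one cell of the store, possibly writes to it, and moves the store head at most one place. Whatever the memory and the store contain, at the end of the cycle it has either halted or returned to standard form for cycle~$v+1$.

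The cycles are grouped into phases $i = 0, \dots, N$. A phase consists of $q+1$ sweeps, in each of which the store head goes from cell $0$ to cell $N$ and back. In sweep $j<q$ the machine works out query number $j$ of $F(z,i)$, if there is one, using $w_0, \dots, w_{j-1}$ as the earlier answers. When it first passes the queried cell, it sets $w_j$ to $1$ if that cell holds $1$, and to $0$ otherwise. In the last sweep, the cycle in which it first passes cell $i$ is the \emph{writing cycle}. There it computes the value of $F(z,i)$ from~$w$, and either writes this bit or halts with this verdict. The memory is reset to zeros for each phase. Note that the position of the store head, and the times of the writing cycles, do not depend on the data. We take $t_A(z)$ to be the time at which phase $N$ would end.

Suppose $(X,h)$ is the solution. The memory at the start of a cycle $v$ in phase $i \le h$ is a polynomial-time function $\mem^X(z,v)$, found by running $F^X(z,i)$ up to the appropriate query. Store cell $c<h$ is blank before the writing cycle of phase $c$ and holds $X(c)$ afterwards, and the other store cells are blank. The machine halts in the writing cycle of phase~$h$. Any entry of the computation can be obtained from this information by simulating at most $\kappa$ steps. This defines $\Enc$ and gives~(1).

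For (2), work in the submodel. The state, the head positions and the first $\kappa$ cells of the tapes other than the store form a string of polynomial length, so we can use them in open induction. By open induction there is a cycle $v_0$ that $Y$ enters in a non-halting state and leaves in a halting state, and no earlier cycle begins in a halting state. We use open induction three more times.

First, each cycle $v \le v_0$ begins in standard form, with some memory $w^{(v)}$ and with the store head in its scheduled position. The induction step follows the $\kappa$ steps of a single cycle and works whatever is found on the store. In particular $v_0$ is the writing cycle of some phase~$h$.

Second, fix a cell and use induction on time. Cells beyond the first $\kappa$ on the other tapes stay blank, as do store cells $c \ge h$. A store cell $c<h$ is blank until the writing cycle of phase~$c$, receives a bit there, and never changes again. Let $X(c)$ be this bit. The set $X$ exists by comprehension.

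Third, $w^{(v)} = \mem^X(z,v)$ for all $v \le v_0$, because phase $i$ only consults cells below~$i$ and these already hold their final contents. It follows that $X(i) = F^X(z,i)$ for $i<h$, that $F^X(z,h)$ is a verdict, and that every entry of $Y$ is the one given by~$\Enc$.
\end{proof}

Fix a universal machine $U$ with an oracle, a query tape, a \emph{post tape}, an output tape and a special \emph{post state}. A \emph{program} is a number $p = \langle e,c \rangle$. On input $(p,B)$ the machine $U$ simulates machine $e$ on input $(c,B)$. For fixed~$e$, a computation in space~$\sigma$, where $\sigma$ is at least the input length, is simulated in space $O(\sigma)$ using $O(\sigma)$ steps for each simulated step.

Let $B$ be a sufficiently large power of two. The \emph{run with parameter $B$} consists of $B^2$ \emph{rounds} $(s,p)$, for $s,p<B$, in lexicographic order. We call $s$ the \emph{stage} of the round. Each round consists of $B^{20}$ \emph{rows}. A row is a string of $B^2$ bits coding a configuration of $U$ with $B$ cells on each tape. The \emph{record} $H$ is the concatenation of all the rows of all the rounds, so it has $B^{24}$ bits.

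The first row of round $(s,p)$ is the initial configuration of $U$ on $(p,B)$. Each later row follows from the previous one by a step of~$U$, with these conventions.
\begin{itemize}
\item If $U$ has halted or would run out of space, the row is repeated.
\item An oracle query is a position $i<B^{24}$. The answer is $H(i)$ if $i$ lies in an earlier round, and is $0$ otherwise.
\item A row whose number within its round is a multiple of $B^{14}$ is a \emph{slot}. A row in the post state is repeated until a slot is reached, and then $U$ continues.
\end{itemize}
A slot \emph{posts $z$ with label $b$} if it is in the post state and its post tape holds the bit $b$ followed by the string~$z$. We code states so that a row of zeros is not in the post state. There are $B^8$ slots in the run. The \emph{output} of a round is the string on the output tape in its last row.

A bit of a row is determined by the state, head positions, scanned symbols, query and corresponding cell in the previous row, together with at most one oracle answer. So there is a polynomial-time rule $R$ such that
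\begin{equation} \label{eq:rule}
H(i) = R^H(B,i) \quad \text{for all } i<B^{24}.
\end{equation}
We arrange that for every~$X$, the computation of $R^X(B,i)$ only queries rows of earlier rounds and the previous row of the same round, if there is one.

Now fix a superpolynomial time bound~$t$. The \emph{tower numbers} are $1, 2, 4, 16, \dots$, where $2^n$ comes after~$n$. Given an input~$z$, let $n$ be the largest tower number with $n \le |z|$, and let $B$ be the largest power of two with $B^{100} \le t(n)$. Put $N(z) = B^{24}$ and define $F^X(z,i)$ as follows.
\begin{itemize}
\item If position $i$ immediately follows a slot of $X$ that posts~$z$, accept if the label is $1$ and reject if it is~$0$.
\item Otherwise, if $i = N(z)$, reject.
\item Otherwise return the bit $R^X(B,i)$.
\end{itemize}
On the finitely many inputs where $B$ is too small for our coding, put $N(z)=0$ and reject.

Let $A$ be the machine given by Lemma~\ref{lem:machine} and let $L$ be its language. On inputs of length $m$ it runs in time $B^{48} \cdot \poly(m) \le t(m)^{1/2} \cdot \poly(m)$, which is at most $t(m)$ for large~$m$. It accepts $z$ if and only if $z$ is posted in the relevant run and its first posting has label~$1$.

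\section{$\DTIME(t)$ and $\P/\poly$}

We formalize $L \in \ioPpoly$ by the sentence
\[
\UB_A \ := \ \forall n {\in} \Log \; \exists m {\in} \Log \; \exists C \, \big[\, m \ge n \ \wedge \ \forall z \, \big( |z|=m \rightarrow ( C(z){=}1 \leftrightarrow \acc_A(z) ) \big) \big],
\]
where the number $C$ is read as a circuit with $m$ inputs. We put no bound on the size of~$C$. Adding a bound $m^c$ would only make the sentence harder to prove.

Say that $t$ \emph{dominates} $\ell$ if, for each $k$ and all sufficiently large~$m$, we have $\ell(x)^k \le t(m)$ whenever $|x| \le m^k$. Every superpolynomial $t$ dominates the function~$|x|$. So Theorem~\ref{the:main} is a special case of the following.

\begin{prop} \label{pro:model}
If $t$ dominates~$\ell$, there is a submodel of $\NN^*$ satisfying $T_\ell + \Tot_A + \neg \UB_A$.
\end{prop}

Work in $\NN^*$. Fix a nonstandard tower number~$n$, let $B$ be the corresponding parameter, and let $H$ be the record of the run with parameter~$B$. This run decides $L$ on all lengths in $[n,2^n)$. For $|z|<n$ we have $N(z) \le n$, so on such inputs the solution of the recurrence can be computed in time polynomial in~$n$. We write $H_s$ for the part of $H$ consisting of the rounds of stage less than~$s$.

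Call a number \emph{short} if its length is at most $n^k$ for some standard~$k$, and \emph{small} if all its standard powers are less than~$B$. The small numbers form an initial segment closed under multiplication. Since $t$ dominates $\ell$ and $t(n)<(2B)^{100}$, the number $\ell_k := \max \{ \ell(x) : |x| \le n^k \}$ is small for each standard~$k$. In particular $n$ is small. By overspill there is a nonstandard $\nu$ with $\ell_\nu^{\,\nu^2}<B$. Put $d := \ell_\nu$ and $D := d^\nu$. Then $\ell(x) \le d$ for all short~$x$, and $D$ is small and exceeds every standard power of~$d$.

\begin{lem} \label{lem:cut}
There is a nonempty initial segment $I$ of $[0,D]$, closed under successor, such that every nondecreasing function $g : [0,D] \to [0,d]$ coded in $\NN^*$ attains a maximum on~$I$.
\end{lem}

\begin{proof}
List these functions as $g_0, g_1, \dots$. Call an interval \emph{long} if its length exceeds every standard power of~$d$. Start with the long interval $[a_0,b_0] = [0,D]$. Given a long interval $[a_j,b_j]$, divide it into $d+1$ nearly equal pieces, which are still long. The function $g_j$ increases at most $d$ times, so it is constant on one of the pieces. Let $[a_{j+1},b_{j+1}]$ be the right half of that piece.

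Let $I$ consist of the numbers that are at most some~$a_j$. It is closed under successor since $a_{j+1}>a_j$. Every element of $I$ is at most~$b_{j+1}$, so the maximum of $g_j$ on $I$ is $g_j(a_{j+1})$.
\end{proof}

Call a round $(s,p)$ \emph{available} if $s \in I$ and $p$ is small. Define
\begin{itemize}
\item $M$ to consist of the short numbers that are outputs of available rounds, and
\item $\XX$ to consist of the sets $\{ x<b : f^{L,H_s}(x,a) = 1 \}$, where $a,b \in M$, $s \in I$ and $f$ is a standard polynomial-time oracle machine.
\end{itemize}

We will use one estimate on the length of a round. Suppose a program with a standard machine $e$ makes at most $B^{18}$ steps, uses space $O(\sqrt B)$ and posts at most $B^5$ times. Then $U$ has enough space to simulate it, and spends at most $B^{19}$ rows on the simulation and at most $B^5 \cdot B^{14}$ rows waiting for slots. So the program finishes within its round.

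Such a program can \emph{look up} a string $z$ of length at most $\sqrt B$, by going through all $B^8$ slots in order to find the first one that posts~$z$. This takes at most $B^9$ steps. It sees exactly the postings of earlier rounds, since the rest of the record reads as zeros.

\begin{lem} \label{lem:closure}
Let $Q$ be a standard algorithm with oracles $L$ and~$H_s$, where $s \in I$. Run it on an input consisting of~$B$, finitely many small numbers and finitely many elements of~$M$. Suppose it halts within $B^{10}$ steps, uses space at most $\sqrt B$ and makes at most $B^5$ queries to~$L$. Then some available round has the same output as~$Q$. Furthermore, every query of length at least $n$ that $Q$ makes to $L$ is posted in or before that round.
\end{lem}

\begin{proof}
The inputs from $M$ are outputs of available rounds $(s_j,p_j)$. Choose $s' \in I$ greater than $s$ and all the~$s_j$. We describe a program $p$ whose constant lists $n$, $s$, the pairs $(s_j,p_j)$ and the small inputs. This is a standard-length tuple of small numbers, so $p$ is small and $(s',p)$ is available.

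The program copies the inputs from the record and then simulates~$Q$. It answers queries to $H_s$ from the record. It answers a query $z$ to $L$ with $|z|<n$ by direct computation. For any other query to $L$ we have $n \le |z| \le \sqrt B<2^n$, and the program looks up~$z$. If an earlier round has posted~$z$, it answers with the first label. Otherwise it posts $z$ with label $0$ and answers~$0$. In this second case the first posting of $z$ in the whole run takes place in round $(s',p)$, which only uses the label~$0$. So all the answers are correct. The program makes at most $B^{15}$ steps, so it finishes within its round.
\end{proof}

The lemma shows that $M$ contains $B$, $2^n$ and all small numbers. Membership in a fixed set of $\XX$ can be decided in time polynomial in~$n$, using oracles $L$ and $H_s$ and parameters from~$M$. So an algorithm as in the lemma can also consult finitely many sets of~$\XX$, at a small cost per query. It follows that $M$ is closed under $\PV(\alpha)$ functions. The family $\XX$ is closed under open comprehension, because polynomial-time machines compose and $H_s$ is a truncation of $H_{s'}$ for $s<s'$. Hence $(M,\XX)$ is a submodel.

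Notice also that $\XX$ contains $H_s$ for each $s \in I$. So the output of any available round, short or not, belongs to $\XX$ when viewed as a set of positions.

\begin{lem} \label{lem:induction}
$(M,\XX) \vDash T_\ell$.
\end{lem}

\begin{proof}
An oracle computation of length $\ell(x)$ can be written out using small time and space. By Lemma~\ref{lem:closure} it is the output of an available round, so it is in~$\XX$.

For induction, let $\phi(y)$ be a $\Sigma^b_1(\alpha)$ formula with parameters, let $x \in M$, and suppose $\phi(0)$ holds in $(M,\XX)$. It is enough to show that there is a largest $y \le \ell(x)$ satisfying $\phi$ in $(M,\XX)$. For such $y$ we may write $\phi(y)$ as $\exists w {\le} b \, \theta(y,w)$, with $b \in M$ independent of~$y$. Call a pair $\langle y,w \rangle$ of $\NN^*$ a \emph{witness} if $y \le \ell(x)$, $w \le b$ and $\theta(y,w)$ holds in~$\NN^*$.

For $s \le D$, let $g(s)$ be the largest $y$ such that some round of stage less than $s$ outputs a witness $\langle y,w \rangle$, or $0$ if there is none. Here we count all rounds, available or not. The function $g$ is nondecreasing, bounded by $d$ and coded in~$\NN^*$. By Lemma~\ref{lem:cut} it attains a maximum $y^*$ on~$I$, say at~$s^*$. Since $\phi(0)$ holds, some witness is in~$M$, so by increasing $s^*$ we may assume that some round of stage less than $s^*$ outputs a witness.

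Consider the algorithm that goes through the outputs of the rounds in $H_{s^*}$, tests which are witnesses, and returns a witness with $y$ as large as possible. There are at most $B^2$ rounds and each test has small cost, so Lemma~\ref{lem:closure} applies. Thus $M$ contains a witness $\langle y^*,w \rangle$, and $\phi(y^*)$ holds in $(M,\XX)$.

Conversely, if $y \le \ell(x)$ and $\phi(y)$ holds in $(M,\XX)$, then some witness $\langle y,w \rangle$ is in~$M$. It is the output of a round with stage $s \in I$, so $y \le g(s+1) \le y^*$.
\end{proof}

\begin{lem} \label{lem:total}
For every $z \in M$, the computation of $A$ on $z$ in $\NN^*$ belongs to~$\XX$, and in $(M,\XX)$ every computation of $A$ on $z$ agrees with it. Hence $\acc_A$ defines $L \cap M$ in $(M,\XX)$, and $(M,\XX) \vDash \Tot_A$.
\end{lem}

\begin{proof}
We first find the true solution $(G,h_z)$ of the recurrence on $z$ inside the submodel. If $|z|<n$, it is computed by polynomial-time functions from $z$ and~$2^n$. If $|z| \ge n$, apply Lemma~\ref{lem:closure} to the algorithm that just queries $L$ at~$z$. This shows that $z$ is posted at some stage $s \in I$. We can take $G = H_{s+1}$, and $h_z$ is the position following the first slot that posts~$z$. A lookup in $H_{s+1}$ finds this position, so $h_z \in M$. In both cases the true computation $\Enc^G(z,h_z,\cdot)$ is in~$\XX$. It satisfies $\comp_A$ in the submodel because this formula is universal.

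Now suppose $(M,\XX) \vDash \comp_A(z,Y)$. By Lemma~\ref{lem:machine}, $Y$ agrees with $\Enc^X(z,h,\cdot)$, where $(X,h)$ is a solution in the sense of the submodel. This only tells us that $X(i) = F^X(z,i)$ for those $i<h$ which are in~$M$. Let $h_0 = \min(h,h_z)$. We claim that
\begin{equation} \label{eq:agree}
X(i) = G(i) \quad \text{for all } i \in M \text{ with } i<h_0 .
\end{equation}
Granting this, $F^X(z,h_0) = F^G(z,h_0)$, as otherwise the first query with different answers would violate~(\ref{eq:agree}). One of these values is a verdict, so both are, and hence $h = h_z$. For the same reason $\Enc^X(z,h,\cdot)$ and $\Enc^G(z,h,\cdot)$ agree on~$M$, as required.

If $|z|<n$ then $h_0 \le n$, so $M$ contains every $i<h_0$, and~(\ref{eq:agree}) follows by considering the least disagreement in~$\NN^*$. So let $|z| \ge n$, and suppose~(\ref{eq:agree}) fails at $i_0 \in M$. Verdicts only occur at the ends of rows, so the whole row containing $i_0$ lies below~$h_0$. For each $i \in M$ below $h_0$ the value $F^X(z,i)$ is a bit, and therefore $X(i) = R^X(B,i)$. We get a contradiction by finding an $i \in M$ below $h_0$ where this equation fails.

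Call a row \emph{bad} if $X$ and $H$ differ somewhere in it, in the sense of~$\NN^*$. Our algorithm starts at the bad row containing $i_0$ and only moves backwards. Given a bad row, it uses binary search to find a bad row in the same round which is either the first row of the round or follows a row that is not bad. It takes a position $i$ in this row with $X(i) \neq H(i)$. If $X(i) \neq R^X(B,i)$, it outputs~$i$. Otherwise $R^X(B,i) \neq R^H(B,i)$ by~(\ref{eq:rule}), and it finds the first query on which these two computations get different answers. This query cannot be in the previous row of the same round. So it lies in a bad row of an earlier round, and the algorithm repeats from there.

The algorithm stops after at most $B^2$ repetitions. Each involves $O(\log B)$ comparisons of rows, and each comparison evaluates $X$ at $B^2$ positions, one at a time. So it runs in time at most $B^5$ and in small space, and it only needs the part $H_{s+1}$ of the record. By Lemma~\ref{lem:closure} its output $i$ is in~$M$. This proves~(\ref{eq:agree}).

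The last clause of $\Tot_A$ holds because $L \cap [0,b) \in \XX$ for every $b \in M$.
\end{proof}

It remains to diagonalize. We use a coding in which every string can be read as a circuit with any given number of inputs, and a circuit with $r$ gates on $m \le r$ inputs has a code of length $O(r \log r)$.

\begin{lem} \label{lem:hard}
Let $n \le m \le n^k$ with $k$ standard. Let $C$ be the output of an available round, of length at most~$\sqrt B$, read as a circuit with $m$ inputs. Then there is $z \in M$ with $|z|=m$ and $C(z) \neq L(z)$.
\end{lem}

\begin{proof}
Consider the following program, run at a later stage in~$I$. It copies $C$ from the record. It looks up the numbers of length $m$ in increasing order until it finds one, $z$, that no earlier round has posted. It then posts $z$ with label $1-C(z)$ and outputs~$z$.

There are only $B^8$ slots and $B^8<2^{m-1}$, so the search succeeds within $B^8+1$ lookups. The program makes at most $B^{18}$ steps and uses space $O(\sqrt B)$, so it finishes within its round. Its constant lists only $m$ and the round that output~$C$, so its own round is available. Thus $z \in M$. This is the first posting of~$z$, so $L(z) = 1-C(z)$.
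\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:model}]
By Lemmas~\ref{lem:induction} and~\ref{lem:total}, the submodel $(M,\XX)$ satisfies $T_\ell + \Tot_A$. We have $n \in \Log$ there, and every $m \in \Log$ is bounded by a standard power of~$n$. Every $C \in M$ is a short output of an available round, so its length is small. By Lemmas~\ref{lem:total} and~\ref{lem:hard}, for $m \ge n$ no such $C$ computes $\acc_A$ on the inputs of length $m$ in~$M$. So $\UB_A$ fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:number}]
Following~\cite{am}, but with our coding of computations, we express the upper bound for $A$ by the number-sort sentence
\[
\mu_A \ := \ \forall n {\in} \Log \; \exists m {\in} \Log \; \exists C \, \big[\, m \ge n \ \wedge \ \forall z \, \big( |z|=m \rightarrow \comp_A(z, C(z,\cdot)) \big) \big].
\]
Take the model above with $\ell(x) = |x|$. Its number sort $M$ satisfies $S^1_2$ and all true universal $\PV$ sentences. Suppose $C \in M$ witnesses $\mu_A$ at some length $m \ge n$. For each $z \in M$ of length $m$, the set described by $C(z,\cdot)$ is in~$\XX$, so by Lemma~\ref{lem:total} it agrees with the true computation. A polynomial-time function turns $C$ into a circuit $C'$ that reads off whether the last state is accepting. Then $C' \in M$ computes $L$ on these inputs, contradicting Lemma~\ref{lem:hard}.
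\end{proof}

\section{$\E$ and exponential-size circuits}

A circuit of exponential size is too large to be a number, so we code it by a set. For $c \in \NN$, let $\UB^c_A$ be the following sentence: for every $m \in \Log$ with $m \ge c$, there is a set $C$ coding a circuit with at most $2^{m/400}$ gates such that, for every $z$ of length $m$ and every set $V$ listing the values of the gates of $C$ on input~$z$, the output in $V$ is $1$ if and only if $\acc_A(z)$. We say that a theory proves $L(A) \in \SIZE(2^{m/400})$ if it proves $\UB^c_A$ for some~$c$. This sentence does not ask for any evaluation $V$ to exist. To falsify it we must exhibit one with the wrong output.

\begin{proof}[Proof of Theorem~\ref{the:exp}]
Let $A$ be our machine for the time bound $t(m) = 2^m$, which dominates every $\ell(x) \le 2^{|x|^{o(1)}}$. The model of Proposition~\ref{pro:model} satisfies $T_\ell + \Tot_A + \neg \UB_A$. We show that it also falsifies each $\UB^c_A$, at length~$n$.

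Let $C \in \XX$ code a circuit with $n$ inputs and at most $2^{n/400}$ gates. Since $2^n<(2B)^{100}$, this is at most $B^{1/3}$ gates, and the code has $O(B^{1/3} \log B)$ bits. An algorithm as in Lemma~\ref{lem:closure} can read all these bits and output them. So $C$ is the output of an available round, and Lemma~\ref{lem:hard} gives $z \in M$ of length $n$ with $C(z) \neq L(z)$. Another such algorithm reads $C$ and outputs the list $V$ of the values of its gates on~$z$. Hence $V \in \XX$, and its output disagrees with $\acc_A(z)$ by Lemma~\ref{lem:total}.
\end{proof}

We end by discussing two ways in which one might hope to go further. The first is to ask for the conclusion of Lemma~\ref{lem:total} for all exponential-time machines at once, in the spirit of Thapen's axiom that every such machine has a computation~\cite{thapen}. This would prove the conjecture itself. For suppose $L$ really has circuits of size $m^c$ at all large lengths. There is an exponential-time machine $A'$ which, on an input of length~$m$, searches for such a circuit and prints it. Any submodel containing the true computation of $A'$ at length $m$ contains the circuit, and if it also contains the true computations of $A$ then no input witnesses an error. So the conclusions of Lemmas~\ref{lem:total} and~\ref{lem:hard}, together with the true computations of the machines~$A'$, would give $L \notin \P/\poly$. We make no claim here about the real circuit complexity of~$L$.

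The second is to remove the restriction on the length of induction. The following variation on Wilson's oracle construction~\cite{wilson} shows that this cannot be done by an argument that relativizes. Here machines, circuits and function symbols all have access to a fixed oracle~$O$.

\begin{prop}
There is an oracle $O$ such that $T^1_2(O)$, together with all true universal $\PV(O)$ sentences, proves for each exponential-time machine that its computations are described by polynomial-size circuits at every length.
\end{prop}

\begin{proof}
For each level $k$ and each \emph{node} $v<2^{2k+2}$, reserve a block of oracle positions of length $O(k)$. A block has room for a flag (\emph{off}, \emph{on} or \emph{final}), a pointer to another node of the same level, and a table. Positions outside the blocks are~$0$. During the construction each unfinished level has a \emph{current} node, initially~$0$, which is its least node with an unassigned block.

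At step $k$, for each pair of a machine and an input with code below~$2^k$, run the machine on the input for $2^k$ steps. When a run queries an unassigned block, assign the whole block as follows. If its node is not current, flag it off. If it is current, flag it on and point it to the least remaining unassigned node of its level, which becomes current. After these runs, flag the current node of level $k$ as final, write all these computations in its table, and flag the remaining nodes of level $k$ off. Fewer than $2^{2k+1}$ queries are made up to the end of step~$k$, so no level runs out of nodes.

At each level the following are true, and are expressed by universal sentences: node $0$ is not off; a node that is on points to a larger node that is not off; and the table of a final node contains correct computations. The theory $T^1_2(O)$ proves that there is a largest node of level $k$ that is not off. This node must be final. Given a machine and an input length~$m$, take $k$ to be a large enough polynomial in~$m$. A circuit with this node wired in can then read the computations from its table.
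\end{proof}

It remains open whether $T^1_2$ itself, without the true universal sentences, is consistent with $\EXP \not\subseteq \P/\poly$.

\end{document}
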